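\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pRc}{\mathcal{R}^{\mathrm{pRc}}}
\newcommand{\psc}{\mathcal{R}^{\mathrm{psc}}}
\newcommand{\MpRc}{\mathcal{M}^{\mathrm{pRc}}}
\newcommand{\Class}{\mathbf{Cores}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\title{Components of the space of positive Ricci curvature metrics from a single exotic sphere}
\author{Claude}
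\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdick proved that if a spin manifold of dimension $4k-1\ge 7$ has a socket metric, then its metrics of positive Ricci curvature fall into infinitely many path components. We give a short proof. It inserts identical copies of one metric on the Milnor sphere, and uses the integrality of the index in place of metrics of positive scalar curvature on plumbings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

A closed connected manifold $M^n$ has a space $\psc(M)$ of metrics of positive scalar curvature (psc), a subspace $\pRc(M)$ of metrics of positive Ricci curvature (pRc), and a moduli space $\MpRc(M)=\pRc(M)/\Diff(M)$. If $M$ is spin and $n=4k-1\ge7$, the Dirac operator can distinguish their path components. Carr \cite{Ca} found infinitely many components of $\psc(S^{4k-1})$ by filling the sphere with psc plumbings of growing signature. Wraith constructed pRc metrics on the boundaries of these plumbings \cite{Wr1,Wr2}, and later deformed them to psc metrics that extend over the interiors \cite{Wr3}. This gave the same conclusion for $\pRc(S^{4k-1})$. Burdick \cite{Bu4} carried it over to the manifolds described below.

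We write $M^\circ$ for $M$ with the interior of an embedded disk removed, and identify $\partial M^\circ$ with $S^{n-1}$ through the embedding. A boundary sphere is \emph{round of radius $\rho$} if its metric is $\rho^2ds_{n-1}^2$ under this identification. Second fundamental forms are taken with respect to the outward normal. Bounds on $\II$ and $\Ric$ are bounds on their eigenvalues.

\begin{definition}
A \emph{$\nu$-hole} is a boundary sphere that is round of some radius $\rho$ and has $\II\ge-\nu/\rho$. The manifold $M$ admits a \emph{core metric} if $M^\circ$ has a pRc metric with round boundary and $\II>0$. It admits a \emph{socket metric} if, for every $\nu>0$, there is a pRc metric on $M^\circ$ whose boundary is a $\nu$-hole.
\end{definition}

\noindent These conditions are invariant under scaling, and a core metric is also a socket metric.

\begin{definition}
$\Class$ is the smallest class of manifolds that contains $S^n$, $\mathbf{C}P^n$, $\mathbf{H}P^n$ ($n\ge2$) and $\mathbf{O}P^2$, and is closed under connected sums and under passing to the sphere bundle of a vector bundle of rank at least $4$.
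\end{definition}

\noindent The purpose of this note is to give a simpler proof of the main theorem of \cite{Bu4}, in both its concrete and its general form.

\begin{maintheorem}[Burdick]\label{A}
Let $k\ge2$, let $M^{4k-1}\in\Class$ be spin, and let $L^{4k-1}$ be a lens space. Then both $\pRc(M)$ and $\pRc(L\#M)$ have infinitely many path components.
\end{maintheorem}

\begin{maintheorem}[Burdick]\label{B}
Let $k\ge2$ and let $M^{4k-1}$ be a spin manifold with a socket metric. Then $\pRc(M)$ has infinitely many path components.
\end{maintheorem}

The results of \cite{Bu4} on moduli spaces follow as well.

\begin{maintheorem}\label{C}
If a manifold in Theorem \ref{A} or \ref{B} has vanishing rational Pontryagin classes, then its moduli space of pRc metrics has infinitely many path components.
\end{maintheorem}

The proof in \cite{Bu4} prepares $M$ by a Sha--Yang surgery \cite{SY} and then performs Wraith's iterated surgeries. It distinguishes the resulting metrics by \cite[Proposition 5.5]{Wr3}, the psc deformation and extension that takes up most of that paper. Dessai \cite{De} has recently given another construction of such extensions, based on Reiser's surgery theorem \cite{Re1}.

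We show that no extension is needed. Fix \emph{any} core metric on the Milnor sphere $\Sigma$, and insert identical copies of it into $M$ one at a time. Each insertion contributes the same integer $e$ to an index. If $b$ is the order of $\Sigma$, then $b$ insertions give back $M$, with the index difference shifted by
\[
b\left(e+\frac1{w_k}\right),\qquad w_k=2^{2k-2}(2^{2k-1}-1).
\]
A psc extension would show that $e=0$, but the shift is nonzero for every integer $e$. The fraction $1/w_k$ is the one that Eells and Kuiper \cite{EK} use to detect $\Sigma$.

Since the metric on $\Sigma$ is now arbitrary, it can be built without any pRc surgery theorem. Apart from standard curvature formulas, the only result on Ricci curvature that we quote for Theorem \ref{B} is Perelman's gluing theorem. To pass to Theorem \ref{A} we also quote, as \cite{Bu4} does, the existence of core metrics on projective spaces and sphere bundles.

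\subsection{Outline}

Section \ref{pscSection} contains the index argument, Proposition \ref{count}. Section \ref{pRcSection} supplies the metrics. In Section \ref{CNSection} we turn a path of metrics into a pRc cylinder. In Section \ref{PerSection} we use this cylinder to drill holes in a sphere, and we deduce Theorem \ref{A} from Theorem \ref{B}. In Section \ref{ProofSection} we prove Theorems \ref{B} and \ref{C}.

\section{The psc Side}\label{pscSection}

Throughout this section $n=4k-1\ge7$.

\subsection{The work of Gromov and Lawson}

Let $Z^{4k}$ be a compact spin manifold with a psc metric on $\partial Z$. Extend this to any metric on $Z$ that is a product near the boundary, and attach half-infinite cylinders. The Dirac operator $D^+\colon H^1\to L^2$ is then Fredholm, with index
\[
\ind Z=\int_Z\hat A-\tfrac12\eta(\partial Z)\in\Z .
\]
We use the following standard properties \cite{APS}, \cite[\S\S3--4]{GL}.
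\begin{enumerate}
\item The index is independent of the extension, and is unchanged by psc isotopies of the boundary metric.
\item It vanishes if the extension is psc.
\item It is additive under gluing boundary components by spin isometries, and equals $\hat A(Z)$ if $Z$ is closed.
\end{enumerate}
For psc metrics $g,g'$ on a spin manifold $M^n$, let $i(g,g')$ be the index of $M\times[0,1]$ with $g$ and $g'$ on its ends. This \emph{index difference} is locally constant, and $i(g,g')+i(g',g'')=i(g,g'')$.

We need a version of the relative index theorem \cite{GL,Bun} in which the cut runs out to the boundary. The proof uses the familiar device of rotating one gluing into the other; compare \cite{BL}.

\begin{lemma}\label{exchange}
Let $U=(-1,1)\times S^{n-1}$ carry a psc metric. Suppose that two Riemannian manifolds $Z,Z'$ as above both contain the oriented Riemannian product $U\times[0,1]$, meeting the boundary in $U\times\{0,1\}$. Suppose that $\{0\}\times S^{n-1}\times[0,1]$ divides them as $Z=A\cup B$ and $Z'=A'\cup B'$, with $A,A'$ on the negative side. Then
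\[
\ind(A\cup B)+\ind(A'\cup B')=\ind(A\cup B')+\ind(A'\cup B).
\]
\end{lemma}

\begin{proof}
Attach the cylindrical ends. Since $U$ is simply connected, we may identify the spin structures on the two copies of $U\times\R$. A spinor on $Z\sqcup Z'$ restricts there to a pair $(\psi,\psi')$. Let $\Pi$ be the orthogonal projection $(\psi,\psi')\mapsto\frac12(\psi-\psi',\psi'-\psi)$, so that $e^{\mathrm i\pi\Pi}$ interchanges $\psi$ and $\psi'$. Choose a function $\chi$ on $U$ that equals $0$ near the negative end and $\pi$ near the positive end. For $t\in[0,1]$ put
\[
D_t=D+\mathrm it\,d\chi\cdot\Pi,\qquad \nabla_t=\nabla+\mathrm it\,d\chi\otimes\Pi,
\]
where the dot is Clifford multiplication. These are bounded perturbations of $D$ and $\nabla$, and $D_t$ is odd and self-adjoint. Over $U\times\R$ they are the conjugates of $D$ and $\nabla$ by $e^{\mathrm it\chi\Pi}$. Hence $D_t^2=\nabla_t^*\nabla_t+\mathrm{scal}/4$ everywhere.

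The scalar curvature is uniformly positive outside a compact set $Q$, so
\[
\|\psi\|_{H^1}\le C\big(\|D_t\psi\|_{L^2}+\|\psi\|_{L^2(Q)}\big).
\]
Thus $D_t^+$ is a continuous path of Fredholm operators, and its index is constant. Finally, consider the map that is $e^{\mathrm i\chi\Pi}$ over $U\times\R$ and the identity on the rest of the four pieces. It takes spinors on $Z\sqcup Z'$ to spinors on $(A\cup B')\sqcup(A'\cup B)$, and it takes $D_1$ to the Dirac operator.
\end{proof}

\subsection{The Milnor sphere}

Let $E^{4k}$ be the plumbing of eight copies of the tangent disk bundle of $S^{2k}$ along the graph $E_8$. It is simply connected and parallelizable, and has signature $8$. Its boundary $\Sigma$ is a homotopy sphere, and so has some finite order $b$ under connected sum \cite{KM}, \cite[Chapter V]{Br}. The boundary connected sum of $b$ copies of $E$ can therefore be closed by a disk, giving a spin manifold $X$ of signature $8b$.

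If all decomposable Pontryagin numbers of a closed $4k$-manifold vanish, then comparing the coefficients of $p_k$ in $\hat A_k$ and $L_k$ gives
\begin{equation}\label{ratio}
\hat A=-\frac{\mathrm{sign}}{2^{2k+1}(2^{2k-1}-1)}=-\frac{\mathrm{sign}}{8w_k}.
\end{equation}
This applies to $X$, which is parallelizable away from a point. Hence $\hat A(X)=-b/w_k$.

\begin{prop}\label{count}
Let $(M^n,g_0)$ be a psc spin manifold that contains $qb$ disjoint, consistently oriented, isometric copies of a Riemannian disk $C_0$. Let $C_1=C_0\#\Sigma$ carry a psc metric that agrees with that of $C_0$ near the boundary. Let $M_j$ be the result of replacing the first $j$ copies of $C_0$ by $C_1$. Then $M_0,M_b,\dots,M_{qb}$ are isometric to $M$ with metrics $g_0,g_1,\dots,g_q$ for which the integers $i(g_0,g_j)$ are pairwise distinct.
\end{prop}

\begin{proof}
Let $U$ be a collar common to $C_0$ and $C_1$. Form the boundary connected sum $T=(C_0\times[0,1])\natural E$ at an interior point of the top face, so that this face becomes $C_1$. Fix a metric on $T$ that is the product on $U\times[0,1]$, and is a product with the given metrics near $C_0$ and $C_1$. Replacing the $j$-th copy of $C_0\times[0,1]$ in $M_{j-1}\times[0,1]$ by $T$ gives a spin cobordism $Z_j$ from $M_{j-1}$ to $M_j$.

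Exchange $T\subset Z_j$ with the first copy of $C_0\times[0,1]$ in $M_0\times[0,1]$. The results are $M_{j-1}\times[0,1]$ and $Z_1$. Both products are psc, so Lemma \ref{exchange} gives $\ind Z_j=\ind Z_1$. Call this integer $e$.

Relative to its bottom end, $Z_1\cup\dots\cup Z_{jb}$ is the boundary connected sum of $M\times[0,1]$ with $jb$ copies of $E$. It is therefore diffeomorphic to the interior connected sum of $M\times[0,1]$ with $j$ copies of $X$. This identifies $M_{jb}$ with $M\times\{1\}$ and defines $g_j$. Close up the cobordism with a cylinder from $g_j$ to $g_0$. By additivity,
\[
jbe+i(g_j,g_0)=\hat A(M\times S^1)+j\hat A(X)=-\frac{jb}{w_k}.
\]
So $i(g_0,g_j)=jb(e+1/w_k)$. The last factor is nonzero because $e\in\Z$ and $w_k>1$.
\end{proof}

\subsection{The work of Kreck and Stolz}

The passage to moduli spaces goes back to \cite{KS}. As in \cite{De}, we use a subgroup of finite index to avoid assuming that the spin structure is unique.

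\begin{lemma}\label{moduli}
Let $h$ be a psc metric on a spin manifold $M^n$ whose rational Pontryagin classes vanish. If $i(h,\cdot)$ takes infinitely many values on $\pRc(M)$, then $\MpRc(M)$ has infinitely many path components.
\end{lemma}

\begin{proof}
If $\phi\in\Diff(M)$ preserves the orientation and the spin structure, then $i(g,\phi^*g)=\pm\hat A(M_\phi)$, where $M_\phi$ is the mapping torus. The rational Pontryagin classes of $M_\phi$ vanish on the fiber. They therefore come from $H^*(M\times[0,1],M\times\{0,1\};\mathbf Q)$, where all products are zero. A mapping torus has signature zero, so $\hat A(M_\phi)=0$ by \eqref{ratio}.

Thus $i(h,\cdot)$ is invariant under a subgroup of finite index in $\Diff(M)$. The set $\{i(h,\phi^*g):\phi\in\Diff(M)\}$ is then finite and locally constant in $g$, and it depends only on the class of $g$ in $\MpRc(M)$. By hypothesis, infinitely many different sets occur.
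\end{proof}

\section{The pRc Side}\label{pRcSection}

All of our gluing is done with the following theorem.

\begin{theorem}[{Perelman \cite[\S4]{Pe}; see \cite{BWW} and \cite[Theorem A]{RW}}]\label{glue}
Let two compact pRc manifolds be glued along an isometry of boundary components under which $\II_1+\II_2\ge0$. Then the union has a smooth pRc metric that agrees with the given ones outside any prescribed neighborhood of the seam.
\end{theorem}

\noindent In particular, a given pRc manifold with a round boundary sphere on which $\II>0$ can be scaled and glued into any $\nu$-hole, once $\nu$ is small enough.

By the disk theorem, the complement of a given number of disjoint disks in a connected manifold is well defined, together with its boundary identifications, up to reflections of the boundary spheres. Reflections preserve round metrics, so we may place the disks wherever is convenient.

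\subsection{The work of Colding and Naber}\label{CNSection}

The next lemma is a compact version of \cite[Lemma 2.1]{CN}.

\begin{lemma}\label{neck}
Let $h_t$, $t\in[0,1]$, be a smooth path of metrics of equal volume on a closed connected oriented manifold $N^d$. Suppose that $\Ric(h_t)>(d-1)c^2$, where $c>0$. Then for some $\sigma\in(0,1)$ there is a pRc metric on $[0,1]\times N$ that induces
\[
\sigma^2h_0\ \text{ with }\ \II\ge-2c/\sigma\ \text{ on }\{0\}\times N,\qquad
h_1\ \text{ with }\ \II>c\ \text{ on }\{1\}\times N.
\]
\end{lemma}

\begin{proof}
By Moser's theorem \cite{Mo} there is an isotopy $\phi_t$ for which $\phi_t^*h_t$ has constant volume form. Since $(t,x)\mapsto(t,\phi_t(x))$ is a diffeomorphism of the cylinder, we may assume this of $h_t$ itself. Then $B=\frac12h_t^{-1}\partial_th_t$ is trace free. Choose $\kappa\in(c,2c)$ and $\epsilon>0$ with $\Ric(h_t)\ge(d-1)\kappa^2+\epsilon$. For small $\delta>0$ put $\alpha=1-\delta^{3/2}$, and consider
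\[
\kappa^{-2}dr^2+r^{2\alpha}h_{\delta\log r},\qquad 1\le r\le e^{1/\delta}.
\]
On this interval $1\le r^{1-\alpha}\le e^{\sqrt\delta}$. The slices have unit normal $\mathbf n=\kappa\partial_r$ and shape operator $S=\frac\kappa r(\alpha+\delta B)$. With $S'=\kappa\partial_rS$, the Riccati, Codazzi and Gauss equations give, in an orthonormal frame,
\begin{align*}
\Ric(\mathbf n,\mathbf n)&=-\tr S'-\tr S^2=\kappa^2r^{-2}\big(\alpha(1-\alpha)d-\delta^2\tr B^2\big),\\
\Ric(\mathbf n,\cdot)|_{TN}&=\operatorname{div}S-\nabla\tr S=r^{-1-\alpha}O(\delta),\\
\Ric|_{TN}&=r^{-2\alpha}\Ric(h_t)-S'-(\tr S)S\ \ge\ r^{-2}\big(\epsilon+O(\delta)\big).
\end{align*}
The implied constants do not depend on $r$. So the diagonal blocks of $r^2\Ric$ are bounded below by positive multiples of $\delta^{3/2}$ and of $1$, and the off-diagonal block is $O(\delta)$. Since $\delta^2=o(\delta^{3/2})$, the metric is pRc for small $\delta$.

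Now multiply lengths by $\sigma=e^{-\alpha/\delta}$. The boundary metrics become $\sigma^2h_0$ and $h_1$. Their principal curvatures are $-(\kappa+O(\delta))/\sigma$ and $e^{-\sqrt\delta}(\kappa+O(\delta))$, which satisfy the stated bounds for small $\delta$.
\end{proof}

\noindent Taking $c$ small recovers \cite[Theorem C]{Bu3}.

\begin{corollary}\label{fix}
Let $N$ be an oriented boundary component of a compact pRc manifold. Suppose that $\II\ge0$ on $N$ and that the induced metric $h_0$ is joined to $h_1$ in $\pRc(N)$. Then the metric can be changed in a collar of $N$ to a pRc metric that induces a constant multiple of $h_1$ and has $\II>0$ on $N$.
\end{corollary}

\begin{proof}
Multiply the metric by $e^{2u}$, where $u$ is $C^2$-small, is supported in the collar, vanishes on $N$, and has positive outward derivative there. This preserves pRc and $h_0$, and gives $\II\ge2c$ for some $c>0$. Make the path smooth, and rescale it to have constant volume. After decreasing $c$, Lemma \ref{neck} applies. Scale its cylinder by $1/\sigma$ and attach it by Theorem \ref{glue}.
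\end{proof}

\subsection{The work of Perelman and Burdick}\label{PerSection}

Perelman \cite{Pe} produces $\nu$-holes by removing balls along a circle in a thin warped sphere and attaching necks. We follow his design, with an explicit warping function for which Lemma \ref{neck} provides the neck.

Call a smooth odd function $F$ on $[-1,1]$ a \emph{profile} if $F'(0)=1$ and $F'\ge0\ge F''$ on $[0,1]$. Then $F'\le1$ and $0<F(z)\le z$ for $z>0$. Write the points of $S^{a+d+1}$ as $(x,yu,zv)$, where $(x,y,z)\in S^2$, $y,z\ge0$, $u\in S^a$ and $v\in S^{d-1}$. Two profiles define a metric
\begin{equation}\label{warp}
ds_2^2+G(y)^2ds_a^2+F(z)^2ds_{d-1}^2
\end{equation}
on this sphere. It is smooth because $F$ and $G$ are odd with slope $1$ at the origin, and it is round when both are the identity. If $a=0$ the middle term is absent, and we simply let $y$ take both signs.

\begin{lemma}\label{hemisphere}
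Let $d\ge3$, $a\ne1$ and $F'>0$. Then \eqref{warp} is pRc. The equator $x=0$ is totally geodesic, and its metric is joined to the round one through pRc metrics.
\end{lemma}

\begin{proof}
The equator is the fixed set of an isometric reflection. Its metric is \eqref{warp} with the base $S^2$ replaced by $S^1$. So consider a base $S^p$ with $p=1$ or $2$, and put $f_1=G(y)$ and $f_2=F(z)$. With $\beta=F'(1)\in(0,1]$ we have
\[
\Hess f_2=F''dz^2-zF'ds_p^2\le-\beta f_2,\qquad |\nabla f_2|^2\le1-z^2\le1-f_2^2 .
\]
Likewise $\Hess f_1\le0$ and $|\nabla f_1|^2\le1-f_1^2$. Also $\langle\nabla f_1,\nabla f_2\rangle=-yzF'G'\le0$. Where $y,z>0$ the Ricci tensor is block diagonal, with
\begin{align*}
\Ric|_{TS^p}&=(p-1)-a\frac{\Hess f_1}{f_1}-(d-1)\frac{\Hess f_2}{f_2}\ge\beta,\\
\Ric|_{TS^{d-1}}&=-\frac{\tr\Hess f_2}{f_2}+(d-2)\frac{1-|\nabla f_2|^2}{f_2^2}-a\frac{\langle\nabla f_1,\nabla f_2\rangle}{f_1f_2}\ge1 .
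\end{align*}
Symmetrically, $\Ric|_{TS^a}\ge1$ if $a\ge2$. By continuity $\Ric\ge\beta$ everywhere. The hypotheses persist when $F$ and $G$ are deformed linearly to the identity, and this gives the required path.
\end{proof}

Now take $a=0$. Fix $r\in(0,\pi/2)$, and let $\Delta\subset S^{d+1}$ be a ball of radius $r$ for the round metric, centered on the circle $z=0$. Rotations of the $(x,y)$-plane preserve \eqref{warp}, so the choice of center does not matter.

\begin{lemma}\label{drill}
Given $d\ge3$, $r$ and $\nu>0$, there are a profile $F$ with $F'>0$ and a pRc cylinder $K=[0,1]\times S^d$ with the following properties. One end of $K$ is a $\nu$-hole of radius at most $\nu$. The other end can be glued by Theorem \ref{glue} to the complement of $\Delta$ with the metric \eqref{warp}.
\end{lemma}

\begin{proof}
Fix $\beta$ with $\cos^2r<\beta<1$. For $\lambda\ge0$ let
\[
F_\lambda(z)=z(1+\lambda z^2)^{-(1-\beta)/2},\qquad\text{so that}\qquad
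F_\lambda'(z)=\frac{F_\lambda(z)}z\cdot\frac{1+\beta\lambda z^2}{1+\lambda z^2}.
\]
Both factors are positive and nonincreasing for $z>0$. Hence $F_\lambda$ is a profile, and $\beta\le zF_\lambda'/F_\lambda\le1$.

In polar coordinates $(s,\theta)$ on $S^2$ about the center of $\Delta$ we have $z=\sin s\sin\theta$. The principal curvatures of $\partial\Delta=\{s=r\}$ are therefore $\cot r$ and $(zF'_\lambda/F_\lambda)\cot r$. So the complement of $\Delta$ has $\II\ge-\cot r$. The induced metric is
\[
h_\lambda=\sin^2r\,d\theta^2+f^2ds_{d-1}^2,\qquad f=F_\lambda(\sin r\sin\theta),\quad 0\le\theta\le\pi .
\]
With dots for derivatives by arc length, its sectional curvatures lie between
\[
-\frac{\ddot f}f\ge\frac{zF_\lambda'}{F_\lambda\sin^2r}\ge\frac\beta{\sin^2r}
\qquad\text{and}\qquad
\frac{1-\dot f^2}{f^2}\ge\frac{1-\cos^2\theta}{z^2}=\frac1{\sin^2r}.
\]
Hence $\Ric(h_\lambda)>(d-1)\cot^2r$ for every $\lambda$.

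The metric $h_0$ is round, and the volume of $h_\lambda$ decreases to $0$ as $\lambda\to\infty$. Rescale each $h_{t\lambda}$, $t\in[0,1]$, to the volume of $h_\lambda$. This shrinks the metrics, so the Ricci bound persists. We obtain a path from $\tau^2ds_d^2$ to $h_\lambda$, where $\tau\to0$ as $\lambda\to\infty$. Let $K$ be the cylinder of Lemma \ref{neck} for this path, with $c=\cot r$. One end has the metric $h_\lambda$ and $\II>\cot r$. The other is a $(2\tau\cot r)$-hole of radius $\sigma\tau$. It remains to take $F=F_\lambda$ with $\lambda$ large.
\end{proof}

\noindent Burdick observed in \cite{Bu4} that Perelman's construction can be confined to a convex disk. In our setting this is immediate.

\begin{corollary}\label{dock}
Let $n\ge4$, $l\ge1$ and $\nu>0$. Let $P_l$ be $D^n$ with $l$ disjoint disks removed from its interior. Then $P_l$ has a pRc metric whose outer boundary is round with $\II>0$, and whose inner boundaries are $\nu$-holes with identical oriented collars.
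\end{corollary}

\begin{proof}
Take $d=n-1$, and choose $r$ so small that $l$ disjoint rotated copies of $\Delta$ lie in $x>0$. In the hemisphere $x\ge0$, replace each of them by a copy of $K$. Then apply Lemma \ref{hemisphere} and Corollary \ref{fix} to the equator.
\end{proof}

The following known examples are used only to check that the manifolds of Theorem \ref{A} satisfy the hypothesis of Theorem \ref{B}.

\begin{theorem}\label{examples}
Core metrics exist on
\begin{enumerate}
\item $S^n$, $\mathbf CP^n$, $\mathbf HP^n$ ($n\ge2$) and $\mathbf OP^2$ \cite{Pe}, \cite[Theorem C]{Bu1};
\item every linear $S^p$-bundle, $p\ge3$, over a closed manifold with a core metric \cite[Theorem B]{Bu3} (for a two-dimensional base see \cite[Theorem C]{Re1} and \cite[Theorem B]{Re2}).
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{A} from Theorem \ref{B}]
Filling the holes of $P_2$ with two cores gives a core metric on their connected sum, in every dimension at least $4$. In lower dimensions $\Class$ contains only spheres. With Theorem \ref{examples}, it follows that every $M\in\Class$ has a core metric, and hence a socket metric.

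A lens space $L$ is the quotient of $S^n$, $n=4k-1$, by a cyclic subgroup of $SO(2)\times SO(n-1)$. This group preserves the metric \eqref{warp} with $a=0$. For small $r$ there are two copies of $\Delta$ all of whose translates are disjoint. By Lemma \ref{drill}, the complement of two disks in $L$ has a pRc metric with two $\nu$-holes, for every $\nu$. Filling one hole with the core of $M$ gives a socket metric on $L\#M$.

Finally, $L$ is spin. If $\pi_1L$ has odd order, then $H^2(L;\Z/2)=0$. Otherwise the $2k$ weights of the action are odd, and $w_2(L)$, which is their sum times a generator, again vanishes. So Theorem \ref{B} applies to both $M$ and $L\#M$.
\end{proof}

\subsection{The main argument}\label{ProofSection}

One ingredient remains.

\begin{lemma}\label{core}
For $k\ge2$, the Milnor sphere $\Sigma^{4k-1}$ has a core metric.
\end{lemma}

\noindent This is known by way of pRc surgery \cite[Theorem C]{Bu2}, \cite[Theorem B]{Re1}. We will derive it from the tools above, after using it to finish the main proofs.

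\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
Fix core metrics on $S^n$ and $\Sigma$, where $n=4k-1$, and choose $\nu$ so that both fit into any $\nu$-hole. Given $q$, take $P_{qb}$ from Corollary \ref{dock}. Since $M$ has a socket metric, the outer boundary of $P_{qb}$ can be glued to $M^\circ$. This gives a pRc metric on the complement of $qb$ disks in $M$, whose boundary components are $\nu$-holes with identical collars.

Glue each of the two cores to this collar, smoothing only near the seam. We obtain pRc manifolds $C_0\cong D^n$ and $C_1\cong C_0\#\Sigma$ that agree near their boundaries. Using $C_0$ at every hole gives a metric $g_0$ on $M$ to which Proposition \ref{count} applies. The resulting metrics $g_0,\dots,g_q$ are all pRc.

For a fixed psc metric $h$ on $M$, the integers $i(h,g_j)=i(h,g_0)+i(g_0,g_j)$ are distinct. As $q$ was arbitrary, the locally constant function $i(h,\cdot)$ takes infinitely many values on $\pRc(M)$. This proves Theorem \ref{B}, and Lemma \ref{moduli} gives Theorem \ref{C}.
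\end{proof}

To prove Lemma \ref{core}, put $m=2k-1\ge3$ and let $\bar h=ds_m^2+ds_m^2$ on $S^m\times S^m$. Let $\Gamma$ be the group of diffeomorphisms generated by the interchange of the factors and by the \emph{twists} $(u,v)\mapsto(u,A(u)v)$, where $A\colon S^m\to O(m+1)$ is smooth. Undoing a twist through connection metrics is an idea found in \cite{Wr2} and \cite{BNS}.

\begin{lemma}\label{twist}
The group $\Gamma$ preserves the path component of $\bar h$ in $\pRc(S^m\times S^m)$.
\end{lemma}

\begin{proof}
It suffices to treat a twist. Consider the connection metrics
\[
|du|^2+\epsilon^2|dv+t(A^{-1}dA)v|^2,\qquad t\in[0,1].
\]
They join $ds_m^2+\epsilon^2ds_m^2$, which lies in the component of $\bar h$, to its pullback by the twist. By \cite[9.70]{Be}, the horizontal, vertical and mixed blocks of their Ricci tensors are $m-1+O(\epsilon^2)$, at least $(m-1)/\epsilon^2$, and $O(\epsilon)$, uniformly in $t$. So they are all pRc when $\epsilon$ is small.
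\end{proof}

Call a compact manifold with boundary $S^m\times S^m$ a \emph{plug} if it has a pRc metric with $\II\ge0$ whose boundary metric lies in the component of $\bar h$. By Corollary \ref{fix} and scaling, we can then arrange that the boundary metric equals $\bar h$ and that $\II\ge\nu$ for some $\nu>0$. We write $S^m_\rho$ for the round sphere of radius $\rho$. Theorem \ref{glue} now gives the following.

\begin{itemize}
\item[$(*)$] Suppose that a compact pRc manifold $Y^{m+1}$ has a $\nu$-hole of radius $\rho$. Then the plug, scaled by $\rho$, can be glued to the corresponding boundary component of the product of $Y$ and $S^m_\rho$, taken in either order.
\end{itemize}

\noindent Constructions close to the next one appear in \cite{Bu3} and \cite{Zh}.

\begin{lemma}\label{plug}
If $V$ is a plug, then $V\cup(D^{m+1}\times S^m)$ has a core metric.
\end{lemma}

\begin{proof}
Take $\nu<1/3$ as in $(*)$. Apply Lemma \ref{drill} with $d=m$ and $r=\pi/8$, and let $\rho\le\nu$ be the radius of the hole of $K$. Center $\Delta$ at $x=y=1/\sqrt2$, so that $x,y\ge\sin(\pi/8)>1/3$ on $\Delta$. Since $\rho<1/3$, there is a profile $G$ that equals $\rho$ on $[1/3,1]$.

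Give $S^{2m+1}$ the metric \eqref{warp} with $a=m$. It is pRc by Lemma \ref{hemisphere}. Where $y>1/3$, it is the Riemannian product of $S^m_\rho$ with the metric of Lemma \ref{drill}. So we may replace the tube $S^m_\rho\times\Delta$ by $S^m_\rho\times K$, and then glue in $V$ by $(*)$. All of this takes place in $x>0$. Remove the disk $x<0$, and apply Lemma \ref{hemisphere} and Corollary \ref{fix} to the equator. The result is a core metric on
\[
V\cup\big(S^{2m+1}\setminus(S^m\times\operatorname{int}\Delta)\big).
\]
An isotopy of the open hemisphere $y>0$ of $S^{m+1}$ moves $\Delta$ to the ball $y\ge\cos r$. It identifies the complement of the tube with $\{y\le\cos r\}=D^{m+1}\times S^m$, respecting the product structure of the boundary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{core}]
The boundary $\Sigma$ of the plumbing has one piece for each vertex of $E_8$. At a vertex of valence $j$, the piece is the unit tangent bundle of $S^{m+1}$ over the complement of $j$ disks. This is a trivial $O(m+1)$-bundle, because $j\ge1$. In trivializations, adjacent pieces are glued by the interchange of the factors composed with twists, that is, by elements of $\Gamma$.

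The graph $E_8$ consists of a trivalent vertex and three arms. A vertex of valence $2$ contributes $[0,1]\times S^m\times S^m$, and a vertex of valence $1$ contributes $D^{m+1}\times S^m$. Each arm is thus a copy of $D^{m+1}\times S^m$, attached to the central piece by an element of $\Gamma$. The base of the central piece is $P_3\cup D^{m+1}$. Hence
\[
\Sigma=V\cup(D^{m+1}\times S^m),\qquad V=(P_3\times S^m)\cup(\text{three arms}).
\]

Give each arm the product metric of a unit hemisphere and a unit sphere. It is pRc with totally geodesic boundary. By Lemma \ref{twist}, each arm is then a plug in the boundary coordinates that come from $P_3\times S^m$. Choose one $\nu$ for which $(*)$ holds for all three arms. Give $P_3$ the metric of Corollary \ref{dock}, and let $\rho$ be the common radius of its holes. By $(*)$, the arms can be glued into $P_3\times S^m_\rho$.

The remaining boundary is a product of two round spheres and has $\II\ge0$. So $V$ is a plug, and Lemma \ref{plug} completes the proof.
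\end{proof}

\end{document}
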